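\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\Qposet}{{\mathbb Q}}
\newcommand{\Aposet}{{\mathbb A}}
\newcommand{\PF}{{\mathbb P}{\mathbb F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\RR}{{\mathfrak R}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Covering Numbers without Square or Diamond]{The Covering Numbers of Mycielski and Ros\l anowski Ideals without Square or Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shelah and Stepr\=ans proved that the Mycielski ideals $\MM_k$ have a common covering number, whereas the covering numbers of the Ros\l anowski ideals $\RR_k$ can form any non-increasing sequence of uncountable regular cardinals. Shorter proofs of both theorems are given. The second uses no square sequence, diamond sequence or hypothesis on cardinal arithmetic.
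\end{abstract}
\maketitle

\section{Introduction}

The ideals considered here go back to Mycielski \cite{My}; for later work on them and their relatives see \cite{Br,CRSW,KS,Ro}. Shelah and Stepr\=ans \cite{SS} determined how their covering numbers depend on the dimension, and the purpose of this paper is to simplify that work. Throughout, dimensions are integers greater than 1, and the covering number of an ideal is the least number of its members whose union is the whole space.

\begin{defin}
A set $A\subseteq\pre{\omega}{k}$ is in the Mycielski ideal $\MM_k$ if for every infinite $X\subseteq\omega$ some function from $X$ to $k$ has no extension in $A$.
\end{defin}

Functions are identified with their graphs, so $g\subseteq^* h$ means that $g\setminus h$ is finite. The \emph{holes} of a partial function on $\omega$ are the integers outside its domain.

\begin{defin}
Write $\PF_k$ for the set of partial functions from $\omega$ to $k$ with infinitely many holes. A set $A\subseteq\pre{\omega}{k}$ is in the Ros\l anowski ideal $\RR_k$ if for every $g\in\PF_k$ there is $h\in\PF_k$ such that $g\subseteq^*h$ and no $f\in A$ satisfies $h\subseteq^*f$.
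\end{defin}

Most of \cite{SS} is taken up by the consistency theorem for the ideals $\RR_k$, of which I know no other proof. Its strategy is kept here. Lower bounds come from filling towers of partial functions. Upper bounds come from generic partial functions, few of which can be almost contained in one total function, and trees with small branching distinguish the dimensions. There are three simplifications.
\begin{itemize}
\item The iteration is itself chosen generically. The lower bound becomes a density argument, and $\square$, $\lozenge$ and the trapping of names disappear.
\item The labelled trees of ordinal sequences built alongside the iteration in \cite{SS} are dropped. One partial order supplies the generic partial functions for both bounds, and a partition of the stages gives the small covers.
\item At the one difficult step of the preservation argument, a name is read as a continuous function on compact sets all of whose points are generic. Compactness then replaces both the finite approximations to names and the comparison of cofinalities used to handle old branches.
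\end{itemize}

Several ingredients are borrowed. The partial order of Definition~\ref{d:tower} is a one-step form of a two-step forcing in \cite{SS}, and Lemma~\ref{l:gen}(1) is a version of their Lemma~2 (in the numbering of the arXiv text). Getting the countable chain condition from such a lemma is an idea of Jensen \cite{Je}; see also Veli\v{c}kovi\'c \cite{Ve}. Covering new reals by $k$-branching trees is the localization property of Newelski and Ros\l anowski \cite{NR}. Lemma~\ref{l:thin} is a topological form of the argument by which Ros\l anowski and Stepr\=ans \cite{RS} established that property for Silver forcing. Forcing with initial segments of an iteration is a standard device. No result of these papers is assumed: only textbook facts about forcing and elementary submodels will be used.

\section{Equality}

Coding by $n$-element sets, in place of the pairs used in \cite{SS}, compares any two dimensions in one step.

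\begin{theor}[Shelah and Stepr\=ans]
$\cov(\MM_k)=\cov(\MM_n)$ for all $k,n\geq2$.
\end{theor}

\begin{proof}
Regard $\MM_n$ as an ideal on $\pre{I}{n}$, where $I$ is the countable set $[\omega]^n$. Define $\pi:\pre{\omega}{k}\to\pre{I}{n}$ by
\[
\pi(f)(a)=\sum_{i\in a}f(i)\bmod n.
\]
Let $A\in\MM_n$ and let $X\subseteq\omega$ be infinite. Take an infinite disjoint family $Z\subseteq[X]^n$ and a function $g:Z\to n$ with no extension in $A$. A function from $X$ to $2$ with exactly $g(a)$ ones in each $a\in Z$ has no extension in $\pi^{-1}A$. Thus $\pi^{-1}A\in\MM_k$. Pulling back a cover gives $\cov(\MM_k)\leq\cov(\MM_n)$, and $k$ and $n$ were arbitrary.
\end{proof}

\section{The Covering Numbers of Ros\l anowski Ideals can be Prescribed}

The sequence of cardinals $\cov(\RR_k)$ is non-increasing \cite[Proposition~1]{SS}. This fact will not be needed, but it explains the hypothesis of the next theorem.

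\begin{theor}\label{t:main}
Suppose that $\kappa(2)\geq\kappa(3)\geq\cdots$ are uncountable regular cardinals and that $\theta\geq\kappa(2)$ is regular. In some forcing extension preserving all cofinalities up to and including $\theta$, the continuum is $\theta$ and $\cov(\RR_k)=\kappa(k)$ for every $k\geq2$.
\end{theor}

Taking $\theta=\kappa(2)$ gives Theorem~3.1 of \cite{SS}. The plan is to describe a class of finite support iterations in which towers of dimension $k$ and size less than $\kappa(k)$ are filled. A generically chosen iteration of length $\theta$ from this class will yield the model. The lower bounds will follow from its genericity. The upper bounds also need a property, \eqref{e:key}, which is shared by all iterations in the class and will be proved last.

For a partial or total function $h$ on $\omega$ and $s\in\pre{n}{k}$, let $h^s=s\cup(h\res[n,\omega))$. A tree $T\subseteq\pre{<\omega}{k}$ is \emph{thin} if only finitely many of its nodes have $k$ immediate successors. Given $\varphi\in\pre{\omega}{\omega}$, call $h\in\PF_k$ \emph{$\varphi$-sparse} if, for all large $n$, it has at most one hole in $[n,\varphi(n))$. Every member of $\PF_k$ has a $\varphi$-sparse extension. Sparseness persists when $h$ is increased in the sense of $\subseteq^*$, and when $\varphi$ is replaced by an eventually smaller function.

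\begin{defin}\label{d:tower}
A \emph{tower of dimension $k$} is a non-empty set $\HH\subseteq\PF_k$ which is closed under finite changes (of domain or of values) and any two of whose members are $\subseteq^*$-comparable. A $\subseteq^*$-chain \emph{generates} the tower consisting of the finite changes of its members. A tower is regarded as a forcing notion in which larger functions are stronger.

Let $\Qposet(\HH)=\omega\times\HH$, where $(n',h')$ is stronger than $(n,h)$ if
\[
n\leq n',\qquad h\subseteq h',\qquad h'\res n=h\res n.
\]
The \emph{generic function} of $\Qposet(\HH)$ is the union of the second coordinates of the conditions in the generic filter.
\end{defin}

Two members of $\HH$ are compatible exactly when their union is a function. If $h$ and $h'$ are compatible and $h\res n=h'\res n$, then $(n,h)$ and $(n,h')$ are compatible. Hence $\Qposet(\HH)$ is ccc whenever $\HH$ is. Also,
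\begin{equation}\label{e:join}
\text{if $g,h\in\HH$ then $h\cup(g\res[m,\omega))\in\HH$ for all large $m$.}
\end{equation}
In particular, $h$ has a total extension which almost contains $g$. It also follows that $\Qposet(\HH)$ has a countable dense subset if $\HH$ has a countable $\subseteq^*$-cofinal subset.

\begin{lemma}\label{l:gen}
Let $\HH$ be a tower of dimension $k$ in a model $W$, and let $p$ be a generic function of $\Qposet(\HH)$ over $W$. Then $p\in\PF_k$ and $h\subseteq^*p$ for all $h\in\HH$. Moreover, in any extension of $W[p]$, if $p\subseteq^*x\in\pre{\omega}{k}$ then
\begin{enumerate}
\item $x$ extends a member of each dense set $D\subseteq\HH$ in $W$;
\item $x$ is not a branch of any thin subtree of $\pre{<\omega}{k}$ in $W$, and so $x\notin W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raising $n$ in a condition $(n,h)$ protects more holes, so $p\in\PF_k$. By \eqref{e:join} and genericity, $p$ almost contains each member of $\HH$.

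For (1), take a condition $(n,h)$ and treat each $s\in\pre{n}{k}$ in turn: choose $d\in D$ extending $h^s$ and replace $h$ by $(h\res n)\cup(d\res[n,\omega))$. The result is a stronger condition $(n,h)$ for which every $h^s$ extends a member of $D$. By genericity, there are arbitrarily large $n$ such that $p^s$ extends a member of $D$ for every $s\in\pre{n}{k}$. But $p^{x\res n}\subseteq x$ for all large $n$.

For (2), let $T\in W$ be thin. Given $h\in\HH$, choose a hole $l$ greater than the length of every node of $T$ with $k$ successors. Fill the holes below $l$ arbitrarily, and then fill $l$ so that the initial segment of length $l+1$ is outside $T$. So the members of $\HH$ which extend a finite sequence outside $T$ are dense, and (1) applies.
\end{proof}

In a finite support iteration with iterands $\Qposet_\beta$, the initial segment of length $\beta$ will be denoted by $\Poset_\beta$ and the corresponding extension by $V_\beta$. Recall that if $\Poset_\beta$ is ccc and $\cof(\beta)>\omega$, then every real of $V_\beta$ lies in some $V_\zeta$ with $\zeta<\beta$.

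\begin{defin}\label{d:adm}
A finite support iteration is \emph{admissible} if each $\Qposet_\beta$ is either Hechler forcing or $\Qposet(\HH_\beta)$ for a tower $\HH_\beta\in V_\beta$ of one of the two kinds below. In the latter case the generic function is denoted by $p_\beta$, and the dimension $k$ of $\HH_\beta$ is called the dimension of $\beta$.

At a \emph{singleton stage}, $\HH_\beta$ is generated by one member of $\PF_k$.

At a \emph{club stage}, $\beta$ is a limit ordinal and $\HH_\beta$ is generated by a $\subseteq^*$-increasing sequence $\langle p_\gamma:\gamma\in C_\beta\rangle$, where
\begin{itemize}
\item $C_\beta$ is a club in $\beta$ consisting of stages of dimension $k$, and $|C_\beta|<\kappa(k)$;
\item each limit point $\gamma<\beta$ of $C_\beta$ is a club stage with $C_\gamma=C_\beta\cap\gamma$;
\item if $\cof(\beta)>\omega$, then $\HH_\beta$ has a $\varphi$-sparse member for every $\varphi\in\pre{\omega}{\omega}\cap V_\beta$.
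\end{itemize}
The kind of each stage, its dimension and the set $C_\beta$ are specified in the ground model. The assertions about $V_\beta$ are to be forced by every condition of $\Poset_\beta$.
\end{defin}

The next two lemmas apply to any admissible iteration.

\begin{lemma}\label{l:refl}
Let $\beta$ be a club stage of dimension $k$ and uncountable cofinality, and suppose that $\Poset_\beta$ is ccc. In $V_\beta$, any given set belongs, together with $\beta$ and $\HH_\beta$, to a countable $M\prec H(\chi)$, with $\chi$ large, such that $\gamma=\sup(M\cap\beta)$ is in $C_\beta$ and the following hold for $B=\HH_\beta\cap M$.
\begin{enumerate}
\item If $R\in M$ is a subset of $\HH_\beta$ or of $\HH_\beta\times\omega\times\omega$, then $R\cap M\in V_\gamma$. In particular, $B\in V_\gamma$.
\item If $p_\gamma\subseteq^*x\in\pre{\omega}{k}$, then $\{b\in B:b\subseteq x\}$ is a $B$-generic filter over $V_\gamma$ whose union is $x$.
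\end{enumerate}
\end{lemma}

\begin{proof}
In the ground model, take a countable $N\prec H(\chi)$ containing the iteration, $\beta$ and a name for the given set. Let $G\subseteq\Poset_\beta$ be the generic filter and put $M=N[G]$. By the ccc, every maximal antichain of $\Poset_\beta$ in $N$ is a subset of $N$, and $M$ and $N$ have the same ordinals. So $\gamma<\beta$ and $C_\beta\cap N$ is cofinal in $\gamma$. It follows that $\gamma\in C_\beta$ is a club stage with $C_\gamma=C_\beta\cap\gamma$. By elementarity, $B$ is the tower generated by $\{p_\xi:\xi\in C_\beta\cap N\}$. Thus $B$ belongs to $V_\gamma$ and is dense in $\HH_\gamma$.

Each member $t$ of $B$, or of $B\times\omega\times\omega$, has a canonical name $\dot t\in N$, specified by an ordinal $\xi\in C_\beta\cap N$ and finitely many integers. These names can all be evaluated in $V_\gamma$. If $\dot R\in N$ names $R$, then $t\in R$ exactly when some member of $G\cap N$ forces $\dot t\in\dot R$. Since supports are finite, $N\cap\Poset_\beta\subseteq\Poset_\gamma$, so $G\cap N\in V_\gamma$. This proves (1).

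Every dense subset of $B$ is dense in $\HH_\gamma$, so (2) follows from Lemma~\ref{l:gen}(1) at stage $\gamma$ and the fact that $B$ is a tower.
\end{proof}

\begin{lemma}\label{l:ccc}
Admissible iterations are ccc.
\end{lemma}

\begin{proof}
By induction, it is enough to show that $\Qposet_\beta$ is ccc in $V_\beta$ when $\Poset_\beta$ is ccc. Unless $\beta$ is a club stage of uncountable cofinality, $\Qposet_\beta$ is Hechler forcing or has a countable dense subset, and so it is $\sigma$-centred.

In the remaining case, apply Lemma~\ref{l:refl} to a maximal antichain $A$ of $\HH_\beta$. The members of $B$ which extend a member of $A\cap M$ form a dense subset of $B$ lying in $V_\gamma$. Any $h\in\HH_\beta$ has a total extension $x\supseteq^*p_\gamma$, and by genericity $x$ also extends a member of $A\cap M$. So $A\cap M$ is already maximal, and $A$ is countable. Thus $\HH_\beta$ is ccc, and so is $\Qposet(\HH_\beta)$.
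\end{proof}

The model can now be defined. Start with any ground model $V$, and let $\Aposet$ be the set of admissible iterations of length less than $\theta$, ordered by end extension. Admissibility is checked one stage at a time, so the union of a chain of fewer than $\theta$ conditions is a condition. Any condition can be prolonged by Hechler stages. Hence $\Aposet$ adds no sequences of ground model sets of length less than $\theta$, and its generic filter gives an iteration $\Poset_\theta$ of length $\theta$. This iteration is admissible in the extension by $\Aposet$; the routine verification is in the appendix.

The \emph{final model} is the extension by $\Aposet*\dot\Poset_\theta$. By Lemma~\ref{l:ccc}, cofinalities up to and including $\theta$ are preserved. Moreover, a nice $\Poset_\theta$-name for a real is countable, so it is a $\Poset_\alpha$-name for some $\alpha<\theta$ and belongs to $V$.

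\begin{lemma}\label{l:lower}
In the final model, $\cov(\RR_k)\geq\kappa(k)$ for every $k\geq2$.
\end{lemma}

\begin{proof}
Work in $V$. Let $r\in\Aposet$ and $\lambda<\kappa(k)$, and let $\dot A_\xi$, for $\xi<\lambda$, be $\Aposet*\dot\Poset_\theta$-names for members of $\RR_k$. Successive end extensions $r_\xi$ of $r$ will be constructed for $\xi\leq\lambda$. Each $r_\xi$ will have a last stage $\delta_\xi$, of dimension $k$. The ordinals $\delta_\xi$ will increase continuously, and the functions $p_{\delta_\xi}$ will be forced to be $\subseteq^*$-increasing. To get $r_0$, append to $r$ any singleton stage of dimension $k$.

Given $r_\xi$, first append a Hechler stage, adding a dominating real $d_\xi$. The resulting condition forces that there is a nice $\Poset_\theta$-name $\dot g_\xi$ for a $d_\xi$-sparse member of $\PF_k$ which almost contains $p_{\delta_\xi}$ and is almost contained in no member of $\dot A_\xi$. Extend the condition to one which decides this name and is long enough for $\dot g_\xi$ to be a name for that initial segment. Then obtain $r_{\xi+1}$ by appending the singleton stage generated by $\dot g_\xi$. Thus $g_\xi\subseteq^*p_{\delta_{\xi+1}}$.

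If $\xi$ is a limit, the union of the earlier conditions has length $\delta_\xi=\sup_{\eta<\xi}\delta_\eta<\theta$. Append the club stage with $C_{\delta_\xi}=\{\delta_\eta:\eta<\xi\}$. The first two clauses of Definition~\ref{d:adm} hold by construction. For the third, if $\cof(\delta_\xi)>\omega$ then any $\varphi\in\pre{\omega}{\omega}\cap V_{\delta_\xi}$ lies in $V_{\delta_\eta}$ for some $\eta<\xi$. It is dominated by $d_\eta$, so $p_{\delta_{\eta+1}}$ is $\varphi$-sparse.

Now $r_\lambda$ forces that, in the final model, any total extension of $p_{\delta_\lambda}$ almost contains every $g_\xi$ and so belongs to no $\dot A_\xi$. As $r$ was arbitrary, these sets are forced not to cover $\pre{\omega}{k}$.
\end{proof}

For $f\in\pre{\omega}{j}$, let $S_j(f)$ be the set of stages $\alpha$ of dimension $j$ such that $p_\alpha\subseteq^*f$. The upper bounds rest on the following statement:
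\begin{equation}\label{e:key}
|S_j(f)|<\kappa(j)\quad\text{for all $j\geq2$ and all $f\in\pre{\omega}{j}$.}
\end{equation}

\begin{lemma}\label{l:upper}
In the final model $2^{\aleph_0}=\theta$, and \eqref{e:key} implies that $\cov(\RR_j)\leq\kappa(j)$ for every $j\geq2$.
\end{lemma}

\begin{proof}
In $V$, partition $\theta$ into unbounded sets $E_\xi$ for $\xi<\kappa(j)$. Any condition of $\Aposet$ can be prolonged until its length is in $E_\xi$, and then followed by any singleton stage. So, by genericity, each $g\in\PF_j$ of the final model generates $\HH_\alpha$ for some singleton stage $\alpha\in E_\xi$ of dimension $j$. Since $g\subseteq^*p_\alpha$, this shows that
\[
A_\xi=\{f\in\pre{\omega}{j}:S_j(f)\cap E_\xi=\emptyset\}
\]
belongs to $\RR_j$. By \eqref{e:key}, no $S_j(f)$ meets every $E_\xi$, so the sets $A_\xi$ cover $\pre{\omega}{j}$.

The same argument shows that $\PF_j$ is a union of $\theta$ countable towers. On the other hand, the $\theta$ functions $p_\alpha$ are distinct by Lemma~\ref{l:gen}(2). Hence $2^{\aleph_0}=\theta$.
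\end{proof}

Only \eqref{e:key} is left to prove. The difference between the dimensions enters through the next lemma, which involves no forcing. For $p\in\PF_k$ put
\[
X_n(p)=\{x\in\pre{\omega}{k}:p\res[n,\omega)\subseteq x\},\qquad X(p)=\bigcup_{n\in\omega}X_n(p).
\]
The sets $X_n(p)$ are compact and increase with $n$, and $X_n(p)$ is closed under $x\mapsto x^s$ for $s\in\pre{n}{k}$.

\begin{lemma}\label{l:thin}
Let $k<j$, $p\in\PF_k$ and $F:X(p)\to\pre{\omega}{j}$. Suppose that, for all $n$ and all $s\in\pre{n}{k}$, the restriction of $F$ to $X_n(p)$ is continuous and $\{x\in X_n(p):F(x^s)\neq F(x)\}$ is closed. Then there is $\varphi\in\pre{\omega}{\omega}$ such that, whenever $q\in\PF_k$ is $\varphi$-sparse and $p\subseteq^*q$, the image of $X(q)$ under $F$ is covered by the branches of countably many thin subtrees of $\pre{<\omega}{j}$.
\end{lemma}

\begin{proof}
There is a strictly increasing $\psi\in\pre{\omega}{\omega}$, with $\psi(n)>n$, such that for all $x,y\in X_n(p)$ and $s\in\pre{n}{k}$:
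\begin{enumerate}
\item[(a)] if $x\res\psi(n)=y\res\psi(n)$ then $F(x)\res(n+1)=F(y)\res(n+1)$;
\item[(b)] if $F(x^s)\res\psi(n)=F(x)\res\psi(n)$ then $F(x^s)=F(x)$.
\end{enumerate}
Indeed, (a) is uniform continuity. For (b), the position of the first difference between $F(x^s)$ and $F(x)$ is a continuous function on the compact set where it is defined, and so is bounded.

Let $\varphi(n)=\psi(\psi(n+1))$ and let $q$ be as stated. Consider any $m$ so large that $X_m(q)\subseteq X_m(p)$ and $q$ has at most one hole in $[n,\varphi(n))$ for each $n\geq m$. It suffices to show that the tree $T$ of initial segments of the functions $F(x)$, for $x\in X_m(q)$, is thin.

Given $l\geq\psi(m)$, choose $n\geq m$ with $\psi(n)\leq l<\psi(n+1)$. The interval $I=[n,\psi(l))$ contains at most one hole of $q$, so the members of $X_m(q)$ have at most $k$ restrictions to $I$. Suppose that $x,y\in X_m(q)$ agree on $I$ and that $F(x)\res l=F(y)\res l$. Put $s=y\res n$. Then $x^s$ and $y$ agree below $\psi(l)$, so (a), applied at $l$, gives
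\[
F(x^s)\res(l+1)=F(y)\res(l+1).
\]
In particular $F(x^s)$ and $F(x)$ agree below $\psi(n)$, and by (b) they are equal. Hence $F(x)(l)=F(y)(l)$. So each node of $T$ of length $l$ has at most $k<j$ immediate successors.
\end{proof}

\begin{lemma}\label{l:key}
Every admissible iteration forces \eqref{e:key}.
\end{lemma}

\begin{proof}
Fix $j$. It will be shown by induction on $\eta$ that $|S_j(f)|<\kappa(j)$ for all $f\in\pre{\omega}{j}\cap V_\eta$. By Lemma~\ref{l:gen}(2), $S_j(f)\subseteq\eta$ for such $f$, which settles the case $\eta=0$. No new reals appear at limits of uncountable cofinality.

Suppose that $\cof(\eta)=\omega$ and that $\dot f$ names a counterexample $f$. For each $\alpha\in S_j(f)$ there are an integer $n$ and an ordinal $\zeta>\alpha$, taken from a fixed countable cofinal subset of $\eta$, such that some condition in the generic filter on $\Poset_\zeta$ forces, in $\Poset_\eta$, that $p_\alpha\res[n,\omega)\subseteq\dot f$. One pair $(n,\zeta)$ serves at least $\kappa(j)$ of the stages $\alpha$. The set of all stages of dimension $j$ which it serves is in $V_\zeta$. The union of the corresponding $p_\alpha\res[n,\omega)$ is then a function in $V_\zeta$, and extending it by zeros contradicts the induction hypothesis.

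Now let $\eta=\beta+1$, work in $V_\beta$, and suppose that some condition of $\Qposet_\beta$ forces $\dot f$ to be a counterexample. Then there is a set $S\subseteq\beta$ of $\kappa(j)$ stages of dimension $j$ and, for each $\alpha\in S$, a cofinite subset $u_\alpha$ of $p_\alpha$ and a condition $r_\alpha\in\Qposet_\beta$ forcing $u_\alpha\subseteq\dot f$. If $r_\alpha$ and $r_{\alpha'}$ are compatible, then $u_\alpha\cup u_{\alpha'}$ is a function. By the induction hypothesis, therefore, no $\kappa(j)$ of the $r_\alpha$ are pairwise compatible. So $\Qposet_\beta$ is not $\sigma$-centred and has size at least $\kappa(j)$. This means that $\beta$ is a club stage of uncountable cofinality whose dimension $k$ satisfies $\kappa(j)\leq|C_\beta|<\kappa(k)$. Hence $k<j$.

Shrink $S$, keeping its size, so that $r_\alpha=(n_0,h_\alpha)$ with $n_0$ and $h_\alpha\res n_0$ independent of $\alpha$. Now $u_\alpha\cup u_{\alpha'}$ is a function whenever $h_\alpha$ and $h_{\alpha'}$ are compatible. Let $\dot e$ be an $\HH_\beta$-name for the union of those $u_\alpha$ for which $h_\alpha$ is in the generic filter, extended by zeros to a member of $\pre{\omega}{j}$. Put
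\[
R=\{(h,l,v):h\Vdash_{\HH_\beta}\dot e(l)=v\}.
\]
Apply Lemma~\ref{l:refl} to the pair $(S,R)$, obtaining $M$, $\gamma$ and $B$. For $x\in X(p_\gamma)$ define
\[
F(x)(l)=v\quad\text{if and only if}\quad(b,l,v)\in R\cap M\text{ for some }b\subseteq x.
\]
The parameter $R\cap M$ is in $V_\gamma$. By elementarity, the members of $B$ deciding $\dot e(l)$ are dense in $B$. Since $x$ is generic, $F(x)$ is a well defined member of $\pre{\omega}{j}$. Any two members of $\HH_\beta$ contained in $x$ are compatible, so
\begin{equation}\label{e:read}
h_\alpha\subseteq x\quad\text{implies}\quad u_\alpha\subseteq F(x).
\end{equation}

The rest of the proof consists of two applications of one observation:
\begin{itemize}
\item[$(*)$] Any statement about $x$, evaluated in $V_\gamma[x]$ with parameters from $V_\gamma$, defines a relatively clopen subset of each $X_n(p_\gamma)$.
\end{itemize}
Indeed, by Lemma~\ref{l:refl}(2) its truth value at $x$ is forced over $V_\gamma$ by some $b\in B$ with $b\subseteq x$. It has the same truth value at every $y\in X_n(p_\gamma)$ extending $b$, because these points are also generic. They form a neighbourhood of $x$ in $X_n(p_\gamma)$, because $b\subseteq^*p_\gamma$.

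First apply $(*)$ to the statements $F(x)(l)=v$ and $F(x^s)\neq F(x)$. This shows that $F$ satisfies the hypotheses of Lemma~\ref{l:thin} with $p=p_\gamma$; let $\varphi$ be as in its conclusion. By admissibility there is a $\varphi$-sparse $q\in\HH_\beta$ with $p_\gamma\subseteq^*q$. The resulting countably many thin trees all lie in one $V_\zeta$ with $\zeta<\beta$. For each $\alpha\in S$, use \eqref{e:join} to choose $x_\alpha\in X(q)$ extending $h_\alpha$. By \eqref{e:read}, $p_\alpha\subseteq^*F(x_\alpha)$, and $F(x_\alpha)$ is a branch of one of these trees. Lemma~\ref{l:gen}(2) now gives $\alpha<\zeta$. So $S$ is bounded in $\beta$ and, since $S\in M$, it follows that $S\subseteq\gamma$.

Each $u_\alpha$ therefore belongs to $V_\gamma$, and $(*)$ applies to the statement $u_\alpha\subseteq F(x)$. Let $Z\subseteq X(p_\gamma)$ be a countable set containing a dense subset of each $X_n(p_\gamma)$. The statement holds at $x_\alpha$, so it holds at some point of $Z$. Consequently
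\[
S\subseteq\bigcup_{z\in Z}S_j(F(z)).
\]
Each $F(z)$ belongs to $V_\beta$, so the right side is a countable union of sets of size less than the uncountable regular cardinal $\kappa(j)$. This contradicts $|S|=\kappa(j)$.
\end{proof}

Theorem~\ref{t:main} follows from Lemmas~\ref{l:lower}, \ref{l:upper} and \ref{l:key}, the last being applied in the extension by $\Aposet$.

\section{Appendix}

Here are the conventions behind $\Aposet$, and the verification that its generic iteration is admissible. The conditions of each iterand are coded by reals, with a weakest condition adjoined, and the iteration is formed using nice names for reals. An admissible iteration is identified with the sequence which lists, for each stage, its kind and, where relevant, its dimension and either $C_\beta$ or a nice name for the generator. In particular, $\Aposet$ is a set.

Let $V'$ be the extension of $V$ by $\Aposet$. By induction on $\beta<\theta$, the first $\beta$ terms of the generic sequence define the same partial order $\Poset_\beta$ in $V$ and $V'$, and are admissible in both. This is clear at limits. If it holds for $\beta$, then $\Poset_\beta$ is ccc in both models by Lemma~\ref{l:ccc}. Since $\Aposet$ adds no countable sequences, the two models have the same nice $\Poset_\beta$-names for reals. Hence $V[G]$ and $V'[G]$ have the same reals whenever $G\subseteq\Poset_\beta$ is generic over $V'$. They also agree on cardinalities and cofinalities of ordinals below $\theta$. So they agree on $\Qposet_\beta$ and on the requirements of Definition~\ref{d:adm} at stage $\beta$, as the induction demands.

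The same agreement shows that an arithmetical statement about named reals is forced by $\Poset_\beta$ over $V$ exactly when it is forced by $\Poset_\theta$ over $V'$. This is how the assertions that $\dot g_\xi$ belongs to $\PF_k$, is $d_\xi$-sparse and almost contains $p_{\delta_\xi}$ pass to $V$ in Lemma~\ref{l:lower}.

\end{document}
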